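\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\esp}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\F}{\mathcal F}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{A short proof of the limit theorem for empirical moments\\
in random graph mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random graph mixture model on $n$ nodes, consider the average of a square
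integrable function over all subgraphs with $k$ nodes. A theorem of Ambroise and
Matias states that this average is strongly consistent and asymptotically normal,
and that it converges at rate $1/n$ in affiliation models with equal group
proportions. We give a short proof from the classical limit theorems for
independent variables. One orthogonality lemma is applied twice. On single nodes,
it gives consistency and normality together. On pairs of nodes, it reduces the
degenerate case to a product of characteristic functions. Neither the orthogonal
decomposition of generalized $U$-statistics nor their limit theory is needed. The
argument covers every case where the limiting variance vanishes, and identifies the
limit.
\end{abstract}

\section{Introduction}

Random graph mixture models, or stochastic blockmodels \citep{FH82,HLL83}, describe
networks whose nodes fall into finitely many unobserved groups. Their likelihood is
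hard to compute, which makes estimators based on edges, triads and other small
subgraphs attractive. \citet{AM12} studied such estimators for binary and weighted
graphs. Their analysis rests on their Theorem~1, which gives a strong law of large
numbers and a central limit theorem for averages over $k$-tuples of nodes. It also
gives convergence in distribution at the faster rate $1/n$ for affiliation models
with equal group proportions.

These statements can be reached through several general theories. The first two
belong to the limit theory of exchangeable and dissociated arrays
\citep{Silverman,EW78}, where the strong law is usually obtained from a reversed
martingale and a zero--one law. The third is the delicate one, because the node
groups and the edges then contribute fluctuations of the same order. The standard
tool for it is the theory of generalized $U$-statistics of \citet{JN91}; see also
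\citet[Chapter~11]{Janson97}. One represents the graph by independent node and edge
variables and decomposes the statistic into orthogonal components indexed by
graphs. One then proves a joint limit theorem for the leading components, and
describes the non-Gaussian part by diagonalizing an integral operator. This is the
most economical route to the full theorem that we know of. It is the one followed
for graphon models by \citet{BCJ23} and \citet{CDB26}, and for bipartite arrays by
\citet{LeMinh26}. Direct arguments are available in special cases. \citet{HPS21}
treat clique counts by Stein's method and the method of moments, and
\citet[Section~1.1]{KR21} write out exact expansions for edges and triangles with
two groups.

Our aim is a complete proof with fewer steps than this route. Two choices produce
the saving. First, we never decompose the statistic. We subtract its leading term
and observe that two residuals are orthogonal unless their node sets have a large
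overlap. The resulting error bound is summable, so the strong law needs no separate
argument. Second, in the degenerate case we keep each edge together with the groups
of its two endpoints. Given the groups, the leading term is then a sum of
independent variables with finitely many distinct laws. One Taylor expansion of its
characteristic function yields the quadratic part of the limit, the Gaussian part
and their independence. There is no martingale, truncation, higher moment or
eigenfunction expansion in the proof.

The individual devices are classical, and we claim only their arrangement into a
short proof. Projecting and counting overlaps is the method of \citet{Hoeffding},
and almost sure control of the remainder is standard for ordinary $U$-statistics
\citep[Chapter~5]{Serfling}. Projection on edges appears in \citet{NW88} and, for
network models with latent effects, in \citet{Graham}. The estimate in our
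Lemma~\ref{lem:reduction} can also be read from the decomposition of \citet{JN91}.
Conditioning on the latent variables is used by \citet{AM12} and \citet{BCL11}, and
the symmetry argument for the vanishing of the variance is that of \citet{AM12}.
The closest precedent for our last step is \citet{Avanzi}. In a study of pairwise
independent sequences, they use a conditional characteristic function to treat
what amounts to a scalar average over the edges of an affiliation model with equal
proportions.

Section~\ref{sec:model} sets up the model and states the theorem.
Section~\ref{sec:affil} makes the degenerate limit explicit for affiliation models.
The proofs are gathered in Section~\ref{sec:proofs}.

\section{Model and main result}\label{sec:model}

Graphs are undirected and without loops, so that $X_{ij}=X_{ji}$ is defined for
$i\ne j$. The edge variables take values in a measurable space $\mathcal X$. There
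are $Q\ge1$ groups, and the label $Z_i$ of node $i$ is one of the canonical basis
vectors $e_1,\dots,e_Q$ of $\Rset^Q$. Let $\bpi=(\pi_1,\dots,\pi_Q)$ be the group
proportions, which we take positive by discarding groups of probability zero. Given
probability measures $\mu_{q\ell}=\mu_{\ell q}$ on $\mathcal X$, the model is
\begin{equation}\label{eq:model}
\textbf{General model}\quad
\left\{
\begin{array}{l}
Z=\{Z_i\}_{i\ge1}\text{ are i.i.d., with }\mathbb P(Z_i=e_q)=\pi_q,\\[2pt]
\text{given }Z,\text{ the variables }\{X_{ij}\}_{i<j}\text{ are independent},\\[2pt]
\text{and }X_{ij}\text{ has law }\mu_{q\ell}\text{ when }(Z_i,Z_j)=(e_q,e_\ell).
\end{array}
\right.
\end{equation}
Two further conditions will be imposed only where stated:
\begin{align}
&\textbf{Affiliation structure:} &&
\mu_{qq}=\mu_{\rm in}\text{ for all }q,\quad
\mu_{q\ell}=\mu_{\rm out}\text{ for all }q\ne\ell;\label{eq:affil}\\
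&\textbf{Equal proportions:} && \pi_1=\dots=\pi_Q=1/Q.\label{eq:equal}
\end{align}

Let $\mathcal I_k$ be the set of $k$-tuples $\ui=(i_1,\dots,i_k)$ of distinct nodes
in $\{1,\dots,n\}$, and write $\bX^{\ui}=(X_{i_ui_v})_{1\le u<v\le k}$. We fix a
measurable function $g:\mathcal X^{\binom k2}\to\Rset^s$ with
$\esp\|g(\bX^{(1,\dots,k)})\|^2<\infty$ and study
\[
\hat m_g=\frac{(n-k)!}{n!}\sum_{\ui\in\mathcal I_k}g(\bX^{\ui}),
\qquad m_g=\esp\,g(\bX^{(1,\dots,k)}).
\]
For $k=1$ the function $g$ is a constant and $\hat m_g=m_g$, so we assume $k\ge2$.

The limits are expressed through the following conditional expectations. For a
finite set $A$ of nodes, let $\F_A$ be the $\sigma$-field generated by the
variables \emph{carried by} $A$, that is, the $Z_i$ and $X_{ij}$ with $i,j\in A$.
For a set $S$ of $k$ nodes and $A\subset S$, put
\[
h_S=\frac1{k!}\sum_{\ui\text{ ordering of }S}g(\bX^{\ui})-m_g,
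\qquad h_A=\esp(h_S\mid\F_A).
\]
Permuting the nodes preserves the law of the model. Hence $h_A$ does not depend on
the choice of $S\supset A$, and for all sets $A$ of a given size it is the same
function of the variables carried by $A$. Note that $h_\emptyset=0$. We abbreviate
$h_{\{i\}}$ to $h_i$, a function of $Z_i$, and $h_{\{i,j\}}$ to $h_{ij}$, a function
of $(Z_i,Z_j,X_{ij})$. Finally, let
\[
b(Z_1,Z_2)=\esp(h_{12}\mid Z_1,Z_2),\qquad c(Z_1,Z_2)=\Var(h_{12}\mid Z_1,Z_2),
\]
where $\Var$ denotes the covariance matrix. Since the labels are basis vectors, $b$
and $c$ extend uniquely to symmetric bilinear maps on $\Rset^Q\times\Rset^Q$. We
write $\leadsto$ for convergence in distribution.

\begin{theorem}\label{thm:main}
In model \eqref{eq:model}, if $\esp\|g(\bX^{(1,\dots,k)})\|^2<\infty$, the following
hold as $n\to\infty$.
\begin{itemize}
\item[i)] $\hat m_g\to m_g$ almost surely.
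\item[ii)] $\sqrt n(\hat m_g-m_g)\leadsto\mathcal N(0,\Sigma_g)$, where
$\Sigma_g=k^2\,\Var(h_1)$.
\item[iii)] Under \eqref{eq:affil} and \eqref{eq:equal}, we have $\Sigma_g=0$.
\item[iv)] Whenever $\Sigma_g=0$,
\[
n(\hat m_g-m_g)\leadsto\binom k2\bigl\{b(W,W)-\esp\,b(Z_1,Z_1)+G\bigr\},
\]
where $W\sim\mathcal N(0,\Var(Z_1))$ and $G\sim\mathcal N(0,2c(\bpi,\bpi))$ are
independent.
\end{itemize}
\end{theorem}

This contains Theorem~1 of \citet{AM12}, for all $k$ and $s$ and under the same
moment condition on $g$. Their assumptions that $\mathcal X$ is a normed space and
that the edges have finite variance are not needed, and part $iv)$ does not require
the affiliation structure.

The finiteness of the number of groups is what makes the proof of $iv)$ so short.
The theory of \citet{JN91} also covers arbitrary latent spaces and degeneracies of
higher order, which lie outside the theorem and which we do not treat.

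\section{Affiliation model}\label{sec:affil}

In the setting of part $iii)$, the quadratic term of the limit is a multiple of a
centered chi-square variable.

\begin{corollary}\label{cor:affil}
In Theorem~\ref{thm:main}, assume \eqref{eq:affil}, \eqref{eq:equal} and $Q\ge2$,
and let $\Delta=b(e_1,e_1)-b(e_1,e_2)$. Then
\[
n(\hat m_g-m_g)\leadsto
\binom k2\Bigl\{\frac{\Delta}{Q}\bigl(\chi^2_{Q-1}-(Q-1)\bigr)+G\Bigr\},
\]
where the chi-square variable is independent of $G\sim\mathcal N(0,2c(\bpi,\bpi))$.
\end{corollary}

\begin{example}\label{ex:triangle}
Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be Bernoulli laws with parameters
$\alpha,\beta\in(0,1)$, and let $g(\bX^{(1,2,3)})=X_{12}X_{13}X_{23}$. Integrating
out node $3$ gives $h_{12}=\rho X_{12}-m_g$, where $\rho$ equals
\[
\rho_{\rm in}=\frac{\alpha^2+(Q-1)\beta^2}{Q}\ \text{ if }Z_1=Z_2,\qquad
\rho_{\rm out}=\frac{2\alpha\beta+(Q-2)\beta^2}{Q}\ \text{ otherwise}.
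\]
Thus $\Delta=\alpha\rho_{\rm in}-\beta\rho_{\rm out}$ and
\[
c(\bpi,\bpi)=\frac1Q\,\alpha(1-\alpha)\rho_{\rm in}^2
+\frac{Q-1}{Q}\,\beta(1-\beta)\rho_{\rm out}^2>0 .
\]
\end{example}

The Gaussian term is therefore present for triangles. It is missing from the limit
displayed for $k\ge3$ inside the proof in the arXiv version of \citet{AM12}. That
proof treats the vectors $\bX^{\ui}$ as independent given $Z$, whereas two of them
may share an edge. The statement of their theorem does not specify the limit and is
unaffected.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Besides basic facts on conditional expectations, characteristic functions and weak
convergence, we use only the strong law of large numbers and the central limit
theorem for i.i.d.\ vectors.

\paragraph*{Preliminaries.}
For sets $A$ and $T$ of at most $k$ nodes,
\begin{equation}\label{eq:key}
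\esp(h_A\mid\F_T)=h_{A\cap T}.
\end{equation}
Indeed, given $\F_T$, the remaining variables carried by $A$ are obtained by drawing
independent labels on $A\setminus T$, and then drawing the missing edges
independently from the laws set by their endpoints. The only labels of $T$ involved
are those of $A\cap T$. So the left side of \eqref{eq:key} is
$\F_{A\cap T}$-measurable, and the tower property identifies it with $h_{A\cap T}$.

From now on, all sets of nodes are subsets of $\{1,\dots,n\}$.

\begin{lemma}\label{lem:reduction}
Let $d\in\{1,2\}$, and suppose that $h_A=0$ whenever $|A|<d$. Then
\[
\hat m_g-m_g=\binom kd\binom nd^{-1}\sum_{|A|=d}h_A+R_n,
\qquad\text{with}\quad\esp\|R_n\|^2=O(n^{-d-1}).
\]
\end{lemma}

To see this, note that $\hat m_g-m_g$ is the average of $h_S$ over the sets $S$ of
size $k$, and that a given set of size $d$ lies in a fraction
$\binom kd/\binom nd$ of them. Hence $R_n$ is the average of the residuals
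\[
r_S=h_S-\sum_{A\subset S,\,|A|=d}h_A .
\]
If $|S|=|T|=k$ and $|S\cap T|\le d$, then \eqref{eq:key} gives
\[
\esp(r_S\mid\F_T)=h_{S\cap T}-\sum_{A\subset S,\,|A|=d}h_{A\cap T}=0 .
\]
Indeed, all terms vanish when $|S\cap T|<d$, and the sum reduces to its term
$A=S\cap T$ when $|S\cap T|=d$. As $r_T$ is $\F_T$-measurable, it follows that
$\esp(r_S^\top r_T)=0$. By a union bound, the other pairs $(S,T)$, which share at
least $d+1$ nodes, form a fraction at most $\binom k{d+1}(k/n)^{d+1}$ of all pairs.
The Cauchy--Schwarz inequality on these pairs yields
\[
\esp\|R_n\|^2=\binom nk^{-2}\sum_{S,T}\esp(r_S^\top r_T)
\le\binom k{d+1}\Bigl(\frac kn\Bigr)^{d+1}\esp\|r_{\{1,\dots,k\}}\|^2 .
\]
The last expectation is finite by the assumption on $g$, which proves the lemma.

\paragraph*{Consistency and asymptotic normality.}
Since $h_\emptyset=0$, the lemma applies with $d=1$:
\[
\hat m_g-m_g=\frac kn\sum_{i=1}^nh_i+R_n,\qquad\esp\|R_n\|^2=O(n^{-2}).
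\]
The series $\sum_n\|R_n\|^2$ has finite expectation, so $R_n\to0$ almost surely.
Also $\sqrt nR_n\to0$ in $L^2$. The $h_i$ are i.i.d., centered and square
integrable, so the strong law gives $i)$ and the central limit theorem gives $ii)$.

\paragraph*{Vanishing of the limiting variance.}
Under \eqref{eq:affil} and \eqref{eq:equal}, the labels are uniform and the
conditional law of the edges depends only on which labels coincide. Renaming the
groups therefore preserves the joint law of labels and edges. Since
$h_{\{1,\dots,k\}}$ is a function of the edges alone,
$\esp(h_{\{1,\dots,k\}}\mid Z_1=e_q)$ does not depend on $q$. Thus $h_1$ is constant
and, being centered, is zero. This proves $iii)$.

\paragraph*{The degenerate case.}
Suppose that $\Sigma_g=0$, so that every $h_i$ is zero. The lemma now applies with
$d=2$, and its remainder satisfies $nR_n\to0$ in $L^2$. Hence
\begin{equation}\label{eq:pairs}
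n(\hat m_g-m_g)=\binom k2\frac n{n-1}\,V_n+o_P(1),
\qquad V_n=\frac2n\sum_{i<j}h_{ij}.
\end{equation}
Given $Z$, the $h_{ij}$ are independent. Each has one of at most $Q^2$ fixed square
integrable laws, with mean $b(Z_i,Z_j)$ and covariance $c(Z_i,Z_j)$. Fix
$t\in\Rset^s$. Expanding the logarithms of their characteristic functions to second
order at the origin, we get
\[
\esp\bigl(e^{2\ii t^\top h_{ij}/n}\mid Z\bigr)
=\exp\Bigl\{\frac{2\ii}{n}\,t^\top b(Z_i,Z_j)
-\frac{2}{n^2}\,t^\top c(Z_i,Z_j)\,t+o(n^{-2})\Bigr\}.
\]
The error is uniform in $i$, $j$ and $Z$, because there are finitely many laws.
Multiplying over the pairs $i<j$ and taking expectations gives
\begin{equation}\label{eq:cf}
\esp\,e^{\ii t^\top V_n}=\esp\exp\{\ii t^\top B_n-t^\top C_nt\}+o(1),
\end{equation}
where $B_n=n^{-1}\sum_{i\ne j}b(Z_i,Z_j)$ and $C_n=n^{-2}\sum_{i\ne j}c(Z_i,Z_j)$.
Here we used that the exponential on the right has modulus at most $1$, since $C_n$
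is positive semidefinite.

Now $b(Z_1,\bpi)=\esp(h_{12}\mid Z_1)=h_1=0$, so that
$b(\cdot,\bpi)=b(\bpi,\cdot)=0$. With $\bar Z_n=n^{-1}\sum_{i=1}^nZ_i$ and
$W_n=\sqrt n(\bar Z_n-\bpi)$, bilinearity gives
\[
B_n=b(W_n,W_n)-\frac1n\sum_{i=1}^nb(Z_i,Z_i),
\qquad C_n=c(\bar Z_n,\bar Z_n)+O(n^{-1}).
\]
By the central limit theorem and the strong law for the labels,
$B_n\leadsto B:=b(W,W)-\esp\,b(Z_1,Z_1)$ and $C_n\to c(\bpi,\bpi)$ almost surely.
By Slutsky's lemma and boundedness, the right side of \eqref{eq:cf} tends to
\[
\esp\bigl(e^{\ii t^\top B}\bigr)\,e^{-t^\top c(\bpi,\bpi)t},
\]
which is the characteristic function of $B+G$. L\'evy's continuity theorem gives
$V_n\leadsto B+G$, and $iv)$ follows from \eqref{eq:pairs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affil}]
By invariance under renaming of the groups,
$b(Z_1,Z_2)=\esp(h_{\{1,\dots,k\}}\mid Z_1,Z_2)$ depends only on whether $Z_1=Z_2$.
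As it is centered, $b(e_q,e_\ell)=\Delta(1_{q=\ell}-1/Q)$. In particular,
$b(Z_1,Z_1)=\Delta(Q-1)/Q$. The matrix $Q\,\Var(Z_1)$ is the orthogonal projection
onto the hyperplane $\{w:\sum_qw_q=0\}$. Hence $b(W,W)=\Delta\|W\|^2$ and
$Q\|W\|^2\sim\chi^2_{Q-1}$. The result follows from parts $iii)$ and $iv)$ of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
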